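\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QV}{\Q\langle V\rangle}
\newcommand{\tr}{\triangleright}
\newcommand{\cotr}{{\triangleleft}^{\mathrm{irr}}}
\newcommand{\glp}{\circledast}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lv}{\mathbf{l}}
\newcommand{\m}{\mathrm{m}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}

\title{On the post-Lie structure for the uri bracket}
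\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burmester and K\"uhn proved that their uri product is a post-Lie structure on a
free Lie algebra, provided that a conjectural family of identities for Bernoulli
numbers holds. We give a short proof that needs no such hypothesis. On the
exponential of the generating series of the letters, the uri product acts as an
infinitesimal dressing transformation, and the post-Lie axiom becomes the
commutation rule for these transformations. The post-Lie structure for the ari
bracket and the conjectured threshold shuffle identities follow.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In a post-Lie algebra, a notion due to Vallette \cite{Val}, each element $x$ of
a Lie algebra acts by a derivation $y\mapsto x\tr y$. The defining condition is
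that the commutator of the derivations attached to $x$ and $y$ is the one
attached to $\{x,y\}=x\tr y-y\tr x+[x,y]$. This makes $\{\cdot,\cdot\}$ a second
Lie bracket. Our aim is to verify this condition, as directly as possible, for
the uri product $\tr_u$ on the free Lie algebra over
$V=\{v_0,v_1,v_2,\ldots\}$.

\textbf{Multiple $q$-zeta values.} The uri bracket was proposed by K\"uhn and
Schneps as the counterpart, for multiple $q$-zeta values, of the Ihara bracket
for multiple zeta values, see \cite{BKS}. Burmester \cite[Theorem 3.20]{Bu}
constructed a version on noncommutative polynomials, and Manchon noticed that it
comes from a post-Lie structure on a free associative algebra. The question
behind the paper \cite{BK} of Burmester and K\"uhn is whether the bracket comes
from a post-Lie structure on $\Lie(V)$. They define $\tr_u$ by an explicit
formula and prove that it is such a structure if their \emph{threshold shuffle
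identities} hold. Their proof lifts the product to a free magma, simplifies the
iterated products by a multiple binomial identity, and expands the result into
words. Comparing coefficients then leads to the threshold shuffle identities,
which they leave as a conjecture.

\textbf{Bimoulds.} The closest later work is in Ecalle's theory of bimoulds,
where the uri bracket is obtained from the ari bracket by conjugation with an
operator that has poles. Burmester, K\"uhn and Schneps \cite{BKS} and Bachmann
and Kawamura \cite{BaKa} show that the poles cancel. The latter authors also
prove that Burmester's space $\mathfrak{bm}_0$ is a Lie algebra, and Bachmann
and Burmester \cite{BB} construct the corresponding coproduct. To apply these
results to $\tr_u$ one still needs a comparison of $\tr_u$ with the bimould
operation, as conjectured in \cite[Section 6.3]{BK}. Both \cite{BaKa} and
\cite{BB} describe the post-Lie structure of \cite{BK} as conjectural, and we
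know of no earlier unconditional proof. Bimoulds play no role below.

\textbf{Dressing transformations.} Put $G=\exp(v_1T+v_2T^2+\cdots)$. Our
starting point is that the definition of $\tr_u$ can be written as
\begin{equation}\label{eq:intro}
 x\tr_u v_0=0,\qquad x\tr_u G=(G\,\widehat{x}\,G^{-1})_+\,G .
\end{equation}
Here $(\,\cdot\,)_+$ keeps the positive powers of $T$, and
$\widehat{x}=e^{-\partial/T}x$ for a derivation $\partial$ that lowers the
indices of the letters. No Bernoulli numbers are left in \eqref{eq:intro}.
Equations of this shape are the infinitesimal dressing transformations of
soliton theory \cite{STS}, and we borrow the standard computation of their
commutator. That a splitting into two subalgebras leads to post-Lie algebras is
known from Bai, Guo and Ni \cite{BGN}. Passing from the letters to the
coefficients of $G$ is dual to Hoffman's exponential \cite{Ho}, and the inverse
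substitution occurs in \cite[Section 6.3]{BK}. The contribution of this note is
formula \eqref{eq:intro} and the proof based on it.

\medskip
We now describe the sections and their results.

Section \ref{sec:dress} computes the commutator of two dressing derivations in
an arbitrary algebra. In Section \ref{sec:uri} we establish \eqref{eq:intro} and
show that $x\tr_u$ commutes with $\partial$. These three lemmas, which use no
outside results, give the main theorem of \cite[Section 5]{BK} without its
hypothesis.

\medskip\noindent
{\bf Theorem \ref{thm:uri}} \textit{The product $\tr_u$ makes $\Lie(V)$ a
weight-graded post-Lie algebra.}
\medskip

The same statement for the ari product follows by taking terms of lowest depth.
The rest of the note is not needed for either result. In Section \ref{sec:hopf}
we pass to enveloping algebras and recover the dual Hopf algebras and the
coproduct formulas of \cite{BK}. In Appendix \ref{app} we use two of the three
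lemmas again to settle the conjecture of \cite[Appendix A.2]{BK}.

\medskip\noindent
{\bf Theorem \ref{thm:threshold}} \textit{The threshold shuffle identities hold
for the uri multiplicities.}

\section{Post-Lie algebras and dressing derivations}\label{sec:dress}

This section contains the general part of the argument. All algebras are
defined over $\Q$.

\subsection{Post-Lie algebras}

\begin{Definition}
A \emph{post-Lie algebra} is a Lie algebra $\mathfrak g$ with a bilinear product
$\tr$ such that every map $D_x\colon y\mapsto x\tr y$ is a derivation of
$\mathfrak g$, and
\begin{equation}\label{eq:postlie}
 [D_x,D_y]=D_{\{x,y\}},\qquad\text{where }\{x,y\}=x\tr y-y\tr x+[x,y].
\end{equation}
\end{Definition}

Evaluating \eqref{eq:postlie} at $z$ gives the axiom in its customary form
\[
 [x,y]\tr z=x\tr(y\tr z)-(x\tr y)\tr z-y\tr(x\tr z)+(y\tr x)\tr z .
\]

\subsection{Dressing derivations}

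\begin{Notation}
Let $R$ be a unital associative algebra and $T$ a central variable. We write
$F=F_-+F_+$ for the decomposition of a Laurent series according to
\[
 R((T))=R[T^{-1}]\oplus TR[[T]].
\]
Thus the constant term belongs to $F_-$. Both summands are closed under
multiplication. Derivations of $R$ act on $R((T))$ coefficientwise, so they
commute with $F\mapsto F_+$.
\end{Notation}

\begin{Definition}
Let $G\in 1+TR[[T]]$ and $\xi\in R[T^{-1}]$. A derivation $D$ of $R$
\emph{dresses $G$ by $\xi$} if
\[
 DG=(G\xi G^{-1})_+\,G .
\]
\end{Definition}

\begin{Lemma}\label{lem:comm}
If $D$ dresses $G$ by $\xi$ and $E$ dresses $G$ by $\eta$, then $[D,E]$ dresses
$G$ by $D\eta-E\xi+[\xi,\eta]$.
\end{Lemma}

\begin{proof}
Set $X=G\xi G^{-1}$ and $Y=G\eta G^{-1}$. From $DG=X_+G$ and $EG=Y_+G$ we get
\[
 DY=[X_+,Y]+G(D\eta)G^{-1},\qquad DEG=(DY+Y_+X_+)_+\,G .
\]
Exchanging the two derivations and subtracting gives
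\[
 [D,E]G=\Big([X_+,Y]+[X,Y_+]-[X_+,Y_+]+G(D\eta-E\xi)G^{-1}\Big)_+G .
\]
The three brackets add up to $[X,Y]-[X_-,Y_-]$. The claim follows, because
$[X_-,Y_-]_+=0$ and $[X,Y]=G[\xi,\eta]G^{-1}$.
\end{proof}

\section{The uri bracket}\label{sec:uri}

The product $\tr_u$ is built from two families of coefficients, the uri and the
ari multiplicities of \cite[Sections 5.1 and 4.1]{BK}. We describe each family
by a generating series and then prove the theorem.

\subsection{The uri multiplicities}

\begin{Notation}
For a tuple $\alpha$ of integers, $|\alpha|$ is the sum of its entries. A
\emph{composition} is a tuple of positive integers, and $\mathcal C(n)$ is the
set of compositions with sum $n$. Given elements $v_1,v_2,\ldots$ of $R$ and a
composition $\alpha=(\alpha_1,\ldots,\alpha_r)$, we put
\[
 \ad_\alpha(z)=[v_{\alpha_1},[v_{\alpha_2},\ldots,[v_{\alpha_r},z]\ldots]].
\]
The Bernoulli numbers are defined by $s/(e^s-1)=\sum_{k\ge0}B_ks^k/k!$.
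\end{Notation}

\begin{Definition}
For a composition $\alpha$ with $r$ parts and $1\le a\le|\alpha|$, let
$\ind_a(\alpha)$ be the least $j$ with $\alpha_1+\cdots+\alpha_j\ge a$. The
\emph{uri multiplicity} is
\[
 \mu_{a,\alpha}=\sum_{0\le k<\ind_a(\alpha)}\frac{B_k}{k!\,(r-k)!}.
\]
\end{Definition}

\begin{Lemma}\label{lem:mult}
Let $v=\sum_{k\ge1}v_kT^k\in TR[[T]]$, $G=e^v$ and
$\xi=\sum_{d\ge0}\xi_dT^{-d}\in R[T^{-1}]$. A derivation $D$ of $R$ dresses $G$
by $\xi$ if and only if
\[
 Dv_a=\sum_{d\ge0}\ \sum_{\alpha\in\mathcal C(a+d)}
 \mu_{a,\alpha}\ad_\alpha(\xi_d)\qquad\text{for all }a\ge1 .
\]
\end{Lemma}

\begin{proof}
The operator $N=[v,\,\cdot\,]$ raises the order in $T$, so power series in $N$
act on $R((T))$. We have the classical formulas
\[
 G\xi G^{-1}=e^N\xi,\qquad (DG)G^{-1}=\frac{e^N-1}{N}\,Dv .
\]
The second is obtained by integrating
$\frac{d}{ds}\big((De^{sv})e^{-sv}\big)=e^{sv}(Dv)e^{-sv}=e^{sN}Dv$ from $0$ to
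$1$. As $\xi_+=0$, the derivation $D$ dresses $G$ by $\xi$ exactly when
\[
 Dv=\frac{N}{e^N-1}\,(e^N\xi)_+
   =\sum_{0\le k<r}\frac{B_k}{k!\,(r-k)!}\,N^k\big((N^{r-k}\xi)_+\big).
\]
The coefficient of $T^a$ in $N^k\big((N^{r-k}\xi)_+\big)$ is the sum of the
terms $\ad_\alpha(\xi_d)$ for which $\alpha\in\mathcal C(a+d)$ has $r$ parts and
$\alpha_{k+1}+\cdots+\alpha_r>d$. This inequality says that
$\alpha_1+\cdots+\alpha_k<a$, that is, $k<\ind_a(\alpha)$. Summing over $k$
gives $\mu_{a,\alpha}$.
\end{proof}

\subsection{The ari multiplicities}

For the rest of this section $R=\QV$ is the free associative algebra on
$V=\{v_0,v_1,\ldots\}$, and $v$, $G$ are as in Lemma \ref{lem:mult}. We regard
$\Lie(V)$ as a subspace of $R$. The letter $v_0$ has \emph{weight} $1$, and
$v_k$ has weight $k$ for $k\ge1$. The \emph{depth} of a word is its number of
letters.

\begin{Definition}
Put $\m_{k,l}=(-1)^{k-l}\binom{k-1}{l-1}$ for $1\le l\le k$, put $\m_{0,0}=1$,
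and let $\m_{k,l}=0$ otherwise. The \emph{ari multiplicity} of
$\kk,\lv\in\mathbb Z_{\ge0}^n$ is $\m_{\kk,\lv}=\prod_i\m_{k_i,l_i}$.
\end{Definition}

Let $\partial$ be the derivation of $R$ with $\partial v_0=\partial v_1=0$ and
$\partial v_k=(k-1)v_{k-1}$ for $k\ge2$. It preserves $\Lie(V)$ and the depth,
and it lowers the weight by one. Hence
\[
 x\longmapsto\widehat x=e^{-\partial/T}x=\sum_{d\ge0}x_dT^{-d},\qquad
 x_d=\frac{(-\partial)^dx}{d!},
\]
is an algebra morphism $R\to R[T^{-1}]$. On letters it is given by
$\widehat{v_k}=\sum_l\m_{k,l}v_lT^{l-k}$. Let $t(\kk)$ be an iterated bracket of
the letters $v_{k_1},\ldots,v_{k_n}$, and let $t(\lv)$ be the same bracket of
$v_{l_1},\ldots,v_{l_n}$. By multiplicativity,
\begin{equation}\label{eq:hat}
 \widehat{t(\kk)}=\sum_{\lv}\m_{\kk,\lv}\,t(\lv)\,T^{-|\kk-\lv|}.
\end{equation}

\subsection{The post-Lie structure}

\begin{Definition}[{\cite[Section 5.2]{BK}}]
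The \emph{uri product} $\tr_u$ on $\Lie(V)$ is linear in the first argument and
a derivation in the second. It is determined by $t(\kk)\tr_uv_0=0$ and
\begin{equation}\label{eq:def}
 t(\kk)\tr_uv_a=\sum_{\lv}\m_{\kk,\lv}
 \sum_{\alpha\in\mathcal C(a+|\kk-\lv|)}\mu_{a,\alpha}\ad_\alpha\big(t(\lv)\big),
 \qquad a\ge1 .
\end{equation}
\end{Definition}

By \eqref{eq:hat}, this formula reads
\begin{equation}\label{eq:def2}
 x\tr_uv_a=\sum_{d\ge0}\ \sum_{\alpha\in\mathcal C(a+d)}
 \mu_{a,\alpha}\ad_\alpha(x_d).
\end{equation}
The right side is a Lie element that depends linearly on $x$ and not on a
presentation of $x$ by brackets. So $\tr_u$ is well defined, and it is
homogeneous for the weight. Let $D_x$ be the derivation of $R$ extending
$x\tr_u$. Then Lemma \ref{lem:mult} and \eqref{eq:def2} give \eqref{eq:intro},
in the following form:
\begin{equation}\label{eq:char}
 \text{$D_x$ is the unique derivation of $R$ that kills $v_0$ and dresses $G$ by
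 $\widehat x$.}
\end{equation}

\begin{Example}
From $\widehat{v_3}=v_3-2v_2T^{-1}+v_1T^{-2}$ one finds
\[
 v_3\tr_uv_2=3[v_2,v_3]+[v_4,v_1]+\tfrac32[v_2,[v_2,v_1]]
 -\tfrac14[v_1,[v_1,[v_2,v_1]]].
\]
Applying $[v_0,\,\cdot\,]$ reproduces the example in \cite[Section 6.3]{BK}.
\end{Example}

\begin{Lemma}\label{lem:partial}
For $x\in\Lie(V)$ we have $[\partial,D_x]=0$. Consequently
$D_x\widehat y=\widehat{x\tr_uy}$ for all $y\in\Lie(V)$.
\end{Lemma}

\begin{proof}
Consider the derivation $\nabla=\partial-T^2\frac{d}{dT}$ of $R((T))$. Since
$T^2\frac{d}{dT}T^n=nT^{n+1}$ vanishes for $n=0$, it preserves both $R[T^{-1}]$
and $TR[[T]]$. Its kernel is therefore a $T$-adically closed subalgebra that is
stable under $F\mapsto F_+$. The kernel contains $v$ and $\widehat x$, because
\[
 \partial v=\sum_{k\ge1}kv_kT^{k+1}=T^2\frac{dv}{dT},\qquad
 \partial e^{-\partial/T}x=T^2\frac{d}{dT}e^{-\partial/T}x .
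\]
So it contains $G^{\pm1}$ and $D_xG=(G\widehat xG^{-1})_+G$. As $D_x$ commutes
with $T^2\frac{d}{dT}$, we obtain
\[
 [\partial,D_x]G=[\nabla,D_x]G=0 .
\]
Thus the derivation $[\partial,D_x]$ kills $v=\log G$, that is, all $v_a$ with
$a\ge1$. It also kills $v_0$, so it is zero.
\end{proof}

\begin{Theorem}\label{thm:uri}
The product $\tr_u$ makes $\Lie(V)$ a weight-graded post-Lie algebra.
\end{Theorem}

\begin{proof}
Let $x,y\in\Lie(V)$. The derivation $[D_x,D_y]$ kills $v_0$. By Lemmas
\ref{lem:comm} and \ref{lem:partial} it dresses $G$ by
\[
 D_x\widehat y-D_y\widehat x+[\widehat x,\widehat y]=\widehat z,
 \qquad z=x\tr_uy-y\tr_ux+[x,y].
\]
By \eqref{eq:char} it equals $D_z$, which is \eqref{eq:postlie}.
\end{proof}

The \emph{ari product} $\tr_a$ of \cite[Section 4.2]{BK} is obtained by keeping
in \eqref{eq:def} only the compositions with one part. These have multiplicity
$1$, so
\[
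 x\tr_av_0=0,\qquad x\tr_av=[v,\widehat x]_+ .
\]

\begin{Corollary}\label{cor:ari}
The product $\tr_a$ makes $\Lie(V)$ a post-Lie algebra graded by weight and
depth. Each derivation $x\tr_a$ commutes with $\partial$.
\end{Corollary}

\begin{proof}
If $x,y$ are homogeneous of depths $i,j$, then $x\tr_ay$ has depth $i+j$, and
all terms of $x\tr_uy-x\tr_ay$ have larger depth. Evaluate \eqref{eq:postlie}
for $\tr_u$ on a letter and take the component of depth $i+j+1$. This gives
\eqref{eq:postlie} for $\tr_a$. In the same way, evaluate $[\partial,D_x]=0$ on
a letter and take the component of depth $i+1$.
\end{proof}

\section{Grossman-Larson products and their coproducts}\label{sec:hopf}

For completeness we derive the remaining theorems listed in the introduction of
\cite{BK}. The dualization arguments are those of \cite{BK} in condensed form.
The saving is in Proposition \ref{prop:ari}, where Corollary \ref{cor:ari} takes
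the place of the binomial identities.

\subsection{The dual pair of Hopf algebras}

We use one published result \cite[Propositions 3.1, 3.3 and Theorem 3.4]{ELM}.
Let $\mathfrak g$ be a post-Lie algebra. Denote the coproduct, counit and
antipode of $\mathcal U(\mathfrak g)$ by $\Delta A=A_{(1)}\otimes A_{(2)}$,
$\varepsilon$ and $S$. Then $\tr$ has a unique bilinear extension to
$\mathcal U(\mathfrak g)$ with $\one\tr A=A$, $A\tr\one=\varepsilon(A)\one$ and
\begin{equation}\label{eq:ext}
 xA\tr y=x\tr(A\tr y)-(x\tr A)\tr y,\qquad
 A\tr BC=(A_{(1)}\tr B)(A_{(2)}\tr C)
\end{equation}
for $x,y\in\mathfrak g$ and $A,B,C\in\mathcal U(\mathfrak g)$. With the
\emph{Grossman-Larson product} $A\glp B=A_{(1)}(A_{(2)}\tr B)$, the triple
$(\mathcal U(\mathfrak g),\glp,\Delta)$ is a Hopf algebra.

Now let $\mathfrak g=\Lie(\mathcal A)$, where the alphabet $\mathcal A$ is
positively graded with finitely many letters in each degree, and let $\tr$ be
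homogeneous. We equip $\mathcal U(\mathfrak g)=\Q\langle\mathcal A\rangle$ with
the pairing $(\cdot\mid\cdot)$ for which the words are orthonormal. The
transpose of $\Delta$ is the shuffle product $\shuffle$, and we write
$\Delta_\glp$ for the transpose of $\glp$. Put
\[
 \cotr(C)=\sum_{w\text{ word},\ b\in\mathcal A}(w\tr b\mid C)\,w\otimes b,
 \qquad
 (A\otimes B)\shuffle_\bullet(A'\otimes B')=(A\shuffle A')\otimes BB'.
\]

\begin{Proposition}\label{prop:dual}
The triples $(\Q\langle\mathcal A\rangle,\glp,\Delta)$ and
$(\Q\langle\mathcal A\rangle,\shuffle,\Delta_\glp)$ are graded dual Hopf
algebras, and every word $C$ satisfies
\[
 \Delta_\glp(C)=\sum_{n\ge0}\ \sum_{C=C_0\cdots C_n}(C_0\otimes\one)
 \shuffle_\bullet\cotr(C_1)\shuffle_\bullet\cdots\shuffle_\bullet\cotr(C_n).
\]
\end{Proposition}

\begin{proof}
The product $\glp$ is homogeneous by \eqref{eq:ext}, which gives the first
claim. The sum is finite since $\cotr(\one)=0$. For a word $w$ and letters
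$b_i$, its coefficient at $w\otimes b_1\cdots b_n$ is
\[
 \sum_{C=C_0\cdots C_n}(w_{(1)}\mid C_0)\prod_{i=1}^n(w_{(i+1)}\tr b_i\mid C_i)
 =\big(w_{(1)}(w_{(2)}\tr b_1)\cdots(w_{(n+1)}\tr b_n)\mid C\big).
\]
By \eqref{eq:ext} this is $(w\glp b_1\cdots b_n\mid C)$.
\end{proof}

By Theorem \ref{thm:uri} and Corollary \ref{cor:ari}, the proposition applies
unconditionally to $\tr_u$ and to $\tr_a$.

\subsection{The ari bracket and the Ihara bracket}

We write $v_\kk=v_{k_1}\cdots v_{k_n}$ and extend $\Delta$ and $S$ linearly
in $T^{-1}$. The following formulas make the Grossman-Larson product for $\tr_a$
explicit by \eqref{eq:ext}, and its dual coproduct by Proposition
\ref{prop:dual}.

\begin{Proposition}\label{prop:ari}
For $A\in\QV$ we have
\[
 A\tr_av_0=\varepsilon(A)v_0,\qquad
 A\tr_av=\big(S(\widehat A_{(1)})\,v\,\widehat A_{(2)}\big)_+ .
\]
Moreover $\cotr_a(v_0)=\one\otimes v_0$, and for every other word $v_\kk$,
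\[
 \cotr_a(v_\kk)=\sum_{\substack{\kk=(\kk',k,\kk'')\\ |\lv'|+|\lv''|<k}}
 \m_{\kk'+\lv',\kk'}\,\m_{\kk''+\lv'',\kk''}
 \big(S(v_{\kk'+\lv'})\shuffle v_{\kk''+\lv''}\big)\otimes v_{k-|\lv'|-|\lv''|},
\]
where $\lv',\lv''$ are nonnegative tuples of the same lengths as $\kk',\kk''$.
\end{Proposition}

\begin{proof}
The formula for $v_0$ is immediate from \eqref{eq:ext}. For a product
$A=y_1\cdots y_n$ of Lie elements, the second formula is the expansion of
\[
 A\tr_av=[\ldots[[v,\widehat{y_1}],\widehat{y_2}],\ldots,\widehat{y_n}]_+ ,
\]
which we prove by induction on $n$, the case $n=0$ being trivial. Apply the
derivation $x\tr_a$ to the right side. It commutes with $y\mapsto\widehat y$ by
Corollary \ref{cor:ari}, so the terms in which it acts on some $\widehat{y_i}$
add up to $(x\tr_aA)\tr_av$. By \eqref{eq:ext} the remaining term is
\[
 xA\tr_av=[\ldots[[v,\widehat x]_+,\widehat{y_1}],\ldots,\widehat{y_n}]_+ .
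\]
The inner projection can be dropped, because $[v,\widehat x]_-$ and the
$\widehat{y_i}$ lie in the subalgebra $\QV[T^{-1}]$. This completes the
induction.

For words $w,C$ and a letter $b$ we have
\begin{equation}\label{eq:transpose}
 \big(S(w_{(1)})\,b\,w_{(2)}\mid C\big)
 =\sum_{C=C'bC''}\big(w\mid S(C')\shuffle C''\big).
\end{equation}
The transpose of $A\mapsto\widehat A$ is the letterwise substitution
$v_k\mapsto\sum_{l\ge0}\m_{k+l,k}v_{k+l}T^{-l}$, which commutes with $S$ and
$\shuffle$. Transposing the coefficient of $T^s$, $s\ge1$, in the formula for
$A\tr_av$ therefore gives the stated terms of $\cotr_a$ with right factor $v_s$.
The formula for $A\tr_av_0$ contributes only $\cotr_a(v_0)$.
\end{proof}

\begin{Remark}
The Ihara product for a subset $V_0\subset V$ is given by $x\tr_Ib=0$ for
$b\in V_0$ and $x\tr_Ib=[b,x]$ for the other letters. For $b\notin V_0$ we have
$x\tr_I(y\tr_Ib)=[[b,x],y]+[b,x\tr_Iy]$, so \eqref{eq:postlie} follows from the
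Jacobi identity. The induction above, without hats and projections, gives
$A\tr_Ib=S(A_{(1)})bA_{(2)}$ for these letters. By \eqref{eq:transpose},
\[
 \cotr_I(C)=\sum_{C=C'bC'',\ b\notin V_0}\big(S(C')\shuffle C''\big)\otimes b,
\]
except that $\cotr_I(b)=\one\otimes b$ for $b\in V_0$. Inserting this into
Proposition \ref{prop:dual} gives the coproduct of \cite[Section 3.3]{BK}.
\end{Remark}

\appendix
\section{The threshold shuffle identities}\label{app}

In this appendix compositions may be empty. For
$\alpha=(\alpha_1,\ldots,\alpha_r)$, let $\overline\alpha$ be the formal
multiple $(-1)^r(\alpha_r,\ldots,\alpha_1)$ of the reversed composition. Fix
integers $t\ge1$ and $d_1,d_2\ge0$. For compositions $\lambda,\beta,\gamma$ put
\[
 c(\lambda,\beta,\gamma)
 =\mu_{|\beta|-d_1,\beta}\;\mu_{t,(\lambda,|\beta|-d_1,\gamma)}
 +\mu_{|\gamma|-d_2,\gamma}\;\mu_{t,(\lambda,|\gamma|-d_2,\beta)},
\]
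where $|\lambda|+|\beta|+|\gamma|=t+d_1+d_2$. The first product is omitted if
$|\beta|\le d_1$, and the second if $|\gamma|\le d_2$. We extend $c$ and
$\mu_{t,\cdot}$ multilinearly to formal sums of compositions. In this notation
the identities conjectured in \cite[Appendix A.2]{BK} are (i) and (ii) below.
The condition $\tau\neq\emptyset$ is left implicit there; as the proof shows,
the case $\tau=\emptyset$ gives (i) instead.

\begin{Theorem}\label{thm:threshold}
The threshold shuffle identities hold for the uri multiplicities. That is, with
sums over all decompositions $\sigma=(\sigma',\sigma'')$, $\tau=(\tau',\tau'')$
and $\vartheta=(\vartheta',\vartheta'')$, we have:
\begin{enumerate}
\item[(i)] If $|\sigma|+|\vartheta|=t+d_1+d_2$, then
\[
 \sum c(\sigma'\shuffle\vartheta',\sigma'',\vartheta'')
 =\mu_{t,\sigma\shuffle\vartheta}.
\]
\item[(ii)] If $|\sigma|+|\tau|+|\vartheta|=t+d_1+d_2$ and $\tau\ne\emptyset$,
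then
\[
 \sum c\big(\sigma'\shuffle\overline{\vartheta''},\
 \sigma''\shuffle\overline{\tau'},\
 \tau''\shuffle\overline{\vartheta'}\big)=0 .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $R=\Q\langle p,q,v_1,v_2,\ldots\rangle$ with two new letters $p,q$. Define
derivations $D,E$ that kill $p$ and $q$ by
\[
 Dv_a=\sum_{\beta\in\mathcal C(a+d_1)}\mu_{a,\beta}\ad_\beta(p),\qquad
 Ev_a=\sum_{\gamma\in\mathcal C(a+d_2)}\mu_{a,\gamma}\ad_\gamma(q).
\]
By Lemma \ref{lem:mult} they dress $G=e^v$ by $pT^{-d_1}$ and $qT^{-d_2}$. By
Lemma \ref{lem:comm} their commutator dresses $G$ by $[p,q]T^{-d_1-d_2}$.
Computing $[D,E]v_t$ once with the Leibniz rule and once with Lemma
\ref{lem:mult}, we get
\begin{equation}\label{eq:universal}
 \sum_{|\lambda|+|\beta|+|\gamma|=t+d_1+d_2}c(\lambda,\beta,\gamma)
 \ad_\lambda\big([\ad_\beta(p),\ad_\gamma(q)]\big)
 =\sum_{\alpha\in\mathcal C(t+d_1+d_2)}\mu_{t,\alpha}\ad_\alpha([p,q]).
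\end{equation}
Multiplying out the brackets shows that
$\ad_\alpha(z)=\sum_{\rho,\kappa}(\rho\shuffle\overline\kappa\mid\alpha)\,
v_\rho\,z\,v_\kappa$, summed over all compositions $\rho,\kappa$. Hence the
coefficient of the word $v_\sigma\,p\,v_\tau\,q\,v_\vartheta$ on the left of
\eqref{eq:universal} is the sum in (ii). On the right it is $0$ for
$\tau\ne\emptyset$, which proves (ii). For $\tau=\emptyset$ it is
$\mu_{t,\sigma\shuffle\overline\vartheta}$. Reversing $\vartheta$ and cancelling
the common sign, we obtain (i).
\end{proof}

\end{document}
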